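\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumptions}[lemma]{Assumptions}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lev}[1]{\langle #1\rangle}

\begin{document}

\title{Interpolation categories from finite towers}
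\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedermann factored a homological functor with enough injectives through a tower of interpolation categories, and proved that its steps are exact sequences of categories with coefficients in Ext-groups. We give a short proof. The $n$-th category is described by towers of $n+2$ objects with injective layers, modulo the ideal generated by the towers that are concentrated in one level. To extend such a tower one has to split a short exact sequence, and a map extends precisely when it respects the splittings. The obstruction calculus follows from these two facts. We also show that the resulting categories are equivalent to the original ones.
\end{abstract}

\maketitle

\section{Introduction}

A homology theory replaces homotopy theory by algebra, and one would like to measure what is lost on the way. Let $F\colon\T\to\A$ be a homological functor from the homotopy category of a stable model category $\M$ to a graded abelian category, and suppose that the injectives of $\A$ lift to $\T$ as in \ref{assumptions}. The realization problem asks which objects and morphisms of $\A$ come from $\T$, and in how many ways.

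Biedermann \cite{Bi} breaks this problem into linear steps. He factors $F$ as
$$\T\to\cdots\to IP_n(F)\to IP_{n-1}(F)\to\cdots\to IP_0(F)\simeq\A .$$
His main theorem \cite[5.1]{Bi} says that each step is an exact sequence of categories
$$\Ext^{n,n}\to IP_n(F)\to IP_{n-1}(F)\to\Ext^{n+1,n}$$
in the sense of Baues. It comes with an obstruction in $\Ext^{n+2,n}$ to lifting objects. We reprove all of this as theorem \ref{main}.

The original proof follows \cite{BDG} and \cite{GH}. It works with resolution model structures on cosimplicial objects, their truncations \cite{Bi2}, the spiral exact sequence, and objects that represent cohomology. Patchkoria and Pstr\k{a}gowski \cite{PP}, building on \cite{PV}, obtain a tower of $\infty$-categories with obstruction groups of the same kind. For this they first construct a derived $\infty$-category of sheaves, and identify the modules over the cofibre of its periodicity map $\tau$ with a derived $\infty$-category of $\A$.

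Our obstruction calculus needs only distinguished triangles and injective resolutions. An $(n-1)$-stage for an object $A$ will be a certain tower $X_n\to\cdots\to X_0$. It comes with a short exact sequence
$$0\to Z_nX\to FX_n\to A\to0,$$
where $Z_nX$ is an $(n+1)$-st cosyzygy of $A[-n]$. The tower extends to an $n$-stage if and only if this sequence splits, and an extension determines a section $s_X$. A map $f$ of $(n-1)$-stages extends to given $n$-stages $X$ and $Y$ if and only if
$$Ff_n\circ s_X-s_Y\circ Hf\colon A\to Z_nY$$
is zero, where $Hf$ is the underlying map in $\A$. This difference is the obstruction cocycle. It is visibly a derivation, and it takes every value when $s_Y$ varies.

The closest earlier work is that of Muro and Ravent\'os \cite{MR}. They extend the obstructions for objects of Benson, Krause and Schwede \cite{BKS} to a tower of exact sequences of categories, for the restricted Yoneda functor of a well generated triangulated category. The idea of using finite Postnikov systems is due to these authors, and the pattern goes back to the homotopy systems of Baues \cite{Ba1}. The categories in \cite{MR} are built from diagrams in $\T$ with projective layers, and we do not know whether their duals agree with Biedermann's. Lawson \cite{La} has used filtered objects in place of resolution model structures in other contexts. What we add is the presentation \ref{stage} of the interpolation categories, the short argument that it permits, and the identification with $IP_n(F)$ in theorem \ref{comparison}.

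Cosimplicial objects occur only in this identification. There we quote Bousfield's model structure, which is part of the definition of $IP_n(F)$, and the stable Dold--Kan correspondence. No result of \cite{Bi} or \cite{Bi2} is used. The statements of \cite{Bi} on the Adams filtration and on finite injective dimension follow in \ref{filtration} and \ref{dimension}, with no convergence questions. We do not treat the results on moduli spaces or the application to Picard groups. A freeness assertion in \cite[4.35]{Bi}, which is not part of the main theorem, fails in general; see \ref{notfree}.

\section{Towers}

Let $\M$ be a stable model category in the sense of \cite{Ho}. Put $\T=\Ho(\M)$ and write $[U,V]$ for its morphism groups. In \ref{sub:towers} we derive the one exact sequence that we need, and in \ref{sub:negligible} we introduce the ideal to be divided out.

\subsection{The homotopy category of towers}\label{sub:towers}

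\begin{Def}
A {\bf tower of height $m$} is a diagram
$$X_m\xrightarrow{p}X_{m-1}\xrightarrow{p}\cdots\xrightarrow{p}X_0$$
of fibrant objects in $\M$. We put $X_{-1}=0$. Let $\D_m$ be the homotopy category of these towers with respect to the levelwise weak equivalences, and let $\D_{-1}=0$. The category $\D_m$ is triangulated, and evaluation at each level is exact. A prime denotes deletion of the top level, for towers and for maps. If $f'=g$, we say that $f$ {\bf extends} $g$. The tower with $U$ in level $s$ and zero elsewhere is written $U\lev s$.
\end{Def}

Let $\rho$ be the functor that repeats the top level of a tower. There are adjunctions
$$\D_m(X,U\lev m)\cong[X_m,U],\qquad \D_m(X,\rho W)\cong\D_{m-1}(X',W),$$
because they hold for strict diagrams and all functors involved preserve weak equivalences. The unit $Y\to\rho Y'$ is the identity below level $m$. So there is a distinguished triangle
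\begin{equation}\label{triangle}
(L_mY)\lev m\to Y\to\rho Y'\to(\Sigma L_mY)\lev m,
\end{equation}
whose top level we write as
$$L_mY\xrightarrow{i}Y_m\xrightarrow{p}Y_{m-1}\xrightarrow{k}\Sigma L_mY.$$
Doing the same for the truncations of $Y$ gives the {\bf layers} $L_sY$ for all $s\le m$, with $L_0Y=Y_0$. Shifts of $i$ and $k$ are denoted by the same letters.

For $u\colon X_m\to L_mY$ let $\hat u$ be the composite $X\to(L_mY)\lev m\to Y$. Thus $\hat u'=0$ and $\hat u_m=iu$. A map $g$ of towers can be completed to maps of the triangles \eqref{triangle}. This gives maps $\ell_s$ between the layers that commute with $i$ and $k$, and for composable maps we have
\begin{equation}\label{bimodule}
g\,\hat u\,f=\widehat{\ell_m u f_m}.
\end{equation}

\begin{lemma}\label{sequence}
For towers $X$ and $Y$ of height $m$ there is an exact sequence
\begin{multline*}
\D_{m-1}(X',\Sigma^{-1}Y')\xrightarrow{\partial}[X_m,L_mY]\xrightarrow{u\mapsto\hat u}\D_m(X,Y)\\
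\xrightarrow{f\mapsto f'}\D_{m-1}(X',Y')\xrightarrow{\partial}[X_m,\Sigma L_mY],
\end{multline*}
where $\partial g=kg_{m-1}p$.
\end{lemma}

\begin{proof}
Apply $\D_m(X,-)$ to \eqref{triangle}. The adjoint $X\to\rho Y'$ of $g\colon X'\to Y'$ has top level $g_{m-1}p$.
\end{proof}

\subsection{Negligible maps}\label{sub:negligible}

\begin{Def}
A map in $\D_m$ is {\bf negligible} if it is a finite sum of maps, each of which factors through a tower of the form $U\lev s$.
\end{Def}

The negligible maps form an ideal that contains every $\hat u$. If $f$ is negligible, then so is $f'$, and $pf_s=0$ for all $s$.

\begin{lemma}\label{negligible}
Let $X$ and $Y$ be towers of height $m+1$.
\begin{enumerate}
\item Every negligible map $X'\to Y'$ has the form $\hat u+e'$, where $u\colon X_m\to L_mY$ and where $e\colon X\to Y$ is negligible with $e_m=0$.
\item If $f\colon X\to Y$ satisfies $f'=\hat u$ with $up=0$, then $f$ is negligible.
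\end{enumerate}
\end{lemma}

\begin{proof}
Consider maps $X'\xrightarrow{a}U\lev s\xrightarrow{b}Y'$ with $s\le m$ and $a_mp=0$. By \ref{sequence} they extend to maps $X\to U\lev s\to Y$; for $b$ this holds because $U\lev s$ is zero in level $m+1$. So $ba$ has a negligible extension.

In (i) this applies to the summands with $s<m$, and we let $e$ be the sum of their extensions. The sum of the others is zero in $\D_{m-1}$, so it is some $\hat u$. In (ii) it applies to $\hat u$ and gives a negligible $e$ with $(f-e)'=0$. Then $f-e$ is some $\hat v$, which is negligible.
\end{proof}

\section{Homological functors}

We fix our assumptions on $F$ in \ref{sub:injectives}. In \ref{sub:stages} we define the categories of stages and find the short exact sequence that governs them.

\subsection{Homological functors with enough injectives}\label{sub:injectives}

Let $\A$ be an abelian category with a self-equivalence $[1]$, and put $\Ext^{s,t}(A,B)=\Ext^s_\A(A,B[-t])$. Let $F\colon\T\to\A$ be a {\bf homological functor}: it is additive, it comes with a natural isomorphism $F\Sigma U\cong(FU)[1]$, and it takes distinguished triangles to exact sequences.

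\begin{Def}
An object $I$ of $\T$ is {\bf $F$-injective} if $FI$ is injective and $F\colon[U,I]\to\Hom_\A(FU,FI)$ is bijective for every $U$.
\end{Def}

Such objects are closed under shifts, finite sums and retracts. We use two properties without comment. A map $u\colon U\to I$ is zero if $Fu$ is zero. Every map from a subobject of $FU$ to $FI$ is the restriction of some $Fu$.

\begin{assumptions}\label{assumptions}
Throughout, $\A$ has enough injectives, and each of them is isomorphic to $FI$ for an $F$-injective $I$.
\end{assumptions}

This is the setting of \cite[3.5, 3.9, 3.10]{Bi}, except that there $\M$ is simplicial and left proper, and $F$ preserves coproducts and detects isomorphisms. We need the conditions on $\M$ only to speak of $IP_n(F)$, and detection of isomorphisms only in \ref{dimension}.

\begin{Def}
For a tower $X$ of height $m$ we define subobjects of $FX_s$ by
\begin{align*}
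h^sX&=\im(Fp\colon FX_{s+1}\to FX_s)=\ker Fk &&(s<m),\\
Z_sX&=\ker(Fp\colon FX_s\to FX_{s-1})=\im Fi &&(s\le m).
\end{align*}
The functors $h^s$ are additive and vanish on negligible maps.
\end{Def}

\begin{lemma}\label{extend}
Let $X$ and $Y$ have height $m+1$, and let $L_{m+1}Y$ be $F$-injective. A map $f\colon X'\to Y'$ extends to $X\to Y$ if and only if $Ff_m$ carries $h^mX$ into $h^mY$.
\end{lemma}

\begin{proof}
The condition says that $F(kf_mp)=0$, which is equivalent to $\partial f=0$.
\end{proof}

\subsection{Stages}\label{sub:stages}

\begin{Def}\label{stage}
Let $n\ge0$. An {\bf $n$-stage} is a tower $X$ of height $n+1$ with $F$-injective layers, such that $Fp$ induces isomorphisms
$$h^nX\xrightarrow{\cong}h^{n-1}X\xrightarrow{\cong}\cdots\xrightarrow{\cong}h^0X.$$
We put $HX=h^0X$ and say that $X$ is a stage {\bf for} $HX$. Let $P_n$ be the additive category whose objects are the $n$-stages, with
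$$P_n(X,Y)=\D_{n+1}(X,Y)/\{\text{negligible maps}\}.$$
We have additive functors $H\colon P_n\to\A$ and, for $n\ge1$, $\sigma\colon P_n\to P_{n-1}$, $X\mapsto X'$. They satisfy $H\sigma=H$.
\end{Def}

\begin{lemma}\label{resolution}
Let $n\ge1$ and let $W$ be an $(n-1)$-stage for $B$, with layers $L_s$. There are exact sequences
\begin{gather}
0\to Z_nW\to FW_n\to B\to0,\label{short}\\
0\to B[-n]\to FL_0[-n]\xrightarrow{d}\cdots\xrightarrow{d}FL_{n-1}[-1]\xrightarrow{d}FL_n\xrightarrow{Fi}Z_nW\to0,\label{long}
\end{gather}
where $d=F(ki)$.
\end{lemma}

\begin{proof}
The first sequence expresses that $FW_n/Z_nW\cong h^{n-1}W\cong B$. The triangles of the layers give exact sequences
$$0\to(FW_{s-1}/h^{s-1}W)[-1]\xrightarrow{Fk}FL_s\xrightarrow{Fi}Z_sW\to0\qquad(1\le s\le n).$$
For $s=1$ the quotient on the left is $FL_0/B$. For $s\ge2$ it is $Z_{s-1}W$, because $h^{s-1}W\cong h^{s-2}W$ means that $FW_{s-1}=h^{s-1}W\oplus Z_{s-1}W$. Splicing gives \eqref{long}.
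\end{proof}

The objects $FL_s$ are injective. Hence for every $A$ we obtain from \eqref{long}
\begin{align}
\Ext^{n,n}(A,B)&=\{z\colon A\to FL_n\mid Fi\circ z=0\}\,/\,d\circ\Hom(A,FL_{n-1}[-1]),\label{ext0}\\
\Ext^{n+1,n}(A,B)&=\Hom(A,Z_nW)\,/\,Fi\circ\Hom(A,FL_n),\label{ext1}\\
\Ext^{n+2,n}(A,B)&=\Ext^1_\A(A,Z_nW).\label{ext2}
\end{align}
These identifications are natural. Indeed, a map $g$ of $(n-1)$-stages in $\D_n$ gives a map of the sequences \eqref{long}, with components $Hg$, $F\ell_s$ and $Fg_n$.

\begin{lemma}\label{splitting}
Let $n\ge1$ and let $W$ be an $(n-1)$-stage. If $X$ is an $n$-stage with $X'=W$, then $h^nX$ is the image of a unique section $s_X$ of \eqref{short}. Every section arises in this way.
\end{lemma}

\begin{proof}
The first claim restates that $h^nX\to h^{n-1}X$ is an isomorphism. Given a section $s$, embed its cokernel in $FI$ for an $F$-injective $I$, and realize the resulting map $FW_n\to FI$ by $k\colon W_n\to I$. Represent the fibre of $k$ by a map $X_{n+1}\to W_n$ in $\M$ and put it on top of $W$. The new layer is $\Sigma^{-1}I$, and $h^nX=\ker Fk=\im s$.
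\end{proof}

\section{The realization problem}

Subsection \ref{sub:obstructions} contains the obstruction calculus for the functors $\sigma$. In \ref{sub:theta} we factor $F$ through the categories $P_n$, and in \ref{sub:comparison} we identify them with Biedermann's.

\subsection{Realizations and obstruction calculus}\label{sub:obstructions}

\begin{theorem}\label{bottom}
The functor $H\colon P_0\to\A$ is an equivalence.
\end{theorem}

\begin{proof}
Every object of $\A$ is the kernel of $Fk$ for some map $k\colon X_0\to I$ of $F$-injectives, and the fibre $X_1\to X_0$ of $k$ is a $0$-stage for it. A map $HX\to HY$ is the restriction of $Fu$ for some $u\colon X_0\to Y_0$, and $u$ extends to $X\to Y$ by \ref{extend}. If $Hf=0$, then $f_0p=0$, so $f$ is negligible by \ref{negligible}(ii) with $u=f_0$.
\end{proof}

For the rest of this subsection let $n\ge1$. Maps of stages act on Ext-groups through $H$.

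\begin{theorem}\label{objects}
Let $W$ be an $(n-1)$-stage for $A$, and let $b(W)\in\Ext^{n+2,n}(A,A)$ be the class of \eqref{short} under \eqref{ext2}. Then $W$ is isomorphic to an object in the image of $\sigma$ if and only if $b(W)=0$.
\end{theorem}

\begin{proof}
By \ref{splitting}, $W$ lies in the image if and only if $b(W)=0$. A map $f\colon V\to W$ induces a map of the sequences \eqref{short}, so $f_*b(V)=f^*b(W)$. Hence the vanishing of $b$ is invariant under isomorphism in $P_{n-1}$.
\end{proof}

\begin{Def}
Let $X$ and $Y$ be $n$-stages for $A$ and $B$. For $f\in\D_n(X',Y')$ put
$$c(f)=Ff_n\circ s_X-s_Y\circ Hf\colon A\to Z_nY.$$
The {\bf obstruction} $\ob(f)\in\Ext^{n+1,n}(A,B)$ is the class of $c(f)$ under \eqref{ext1}.
\end{Def}

The map $c$ is additive. By \ref{extend}, $f$ extends to $X\to Y$ if and only if $c(f)=0$. For $u\colon X_n\to L_nY$ we write
$$\bar u=Fu\circ s_X\colon A\to FL_nY,\qquad\text{so that}\qquad c(\hat u)=Fi\circ\bar u.$$
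Every map $A\to FL_nY$ has the form $\bar u$, and $\bar u=0$ is equivalent to $up=0$.

\begin{theorem}\label{morphisms}
The obstruction is a homomorphism
$$\ob\colon P_{n-1}(\sigma X,\sigma Y)\to\Ext^{n+1,n}(A,B)$$
with the following properties.
\begin{enumerate}
\item Its kernel is the image of $P_n(X,Y)$.
\item We have $\ob(gf)=g_*\ob(f)+f^*\ob(g)$.
\item Given $X$ and $\alpha\in\Ext^{n+1,n}(A,A)$, there is an $n$-stage $Y$ with $\sigma Y=\sigma X$ for which the identity $\sigma X\to\sigma Y$ has obstruction $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{negligible}(i) a negligible $f$ has the form $\hat u+e'$, so $c(f)=Fi\circ\bar u$ and $\ob(f)=0$. Thus $\ob$ is defined on $P_{n-1}$, and it vanishes on the image of $\sigma$. Conversely, if $\ob(f)=0$, then $c(f)=Fi\circ\bar u$ for some $u$. So $f-\hat u$ extends, and it equals $f$ in $P_{n-1}$. This proves (i). Part (ii) follows from the identity
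$$c(gf)=Fg_n\circ c(f)+c(g)\circ Hf.$$
For (iii), represent $\alpha$ by $a\colon A\to Z_nX$ and use \ref{splitting} to find $Y$ with $s_Y=s_X-a$.
\end{proof}

\begin{theorem}\label{kernel}
There is an exact sequence
$$\Ext^{n,n}(A,B)\xrightarrow{\iota}P_n(X,Y)\xrightarrow{\sigma}P_{n-1}(\sigma X,\sigma Y),$$
and $g\,\iota(\alpha)\,f=\iota(g_*f^*\alpha)$ for composable maps in $P_n$.
\end{theorem}

\begin{proof}
Let $z$ be a cocycle as in \eqref{ext0}, and write $z=\bar u$. Then $c(\hat u)=0$, so $\hat u$ extends to a map $X\to Y$. Let $\iota(z)$ be the class of such an extension. By \ref{negligible}(ii) it depends on neither choice. Hence $\iota$ is additive, and the stated formula follows from \eqref{bimodule}.

Suppose that $z=d\circ y$ is a coboundary. Choose $v\colon X_{n-1}\to\Sigma^{-1}L_{n-1}Y$ such that $Fv$ restricts to $y$ on $h^{n-1}X\cong A$. Then we may take $u=kivp$. Up to sign this is the image under $\partial$ of $\hat v\colon X''\to\Sigma^{-1}Y''$, so $\hat u=0$ by \ref{sequence}. Thus $\iota$ is defined on $\Ext^{n,n}(A,B)$.

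We have $\sigma\iota=0$ because $\hat u$ is negligible. Conversely, let $f\colon X\to Y$ have negligible $f'$. By \ref{negligible}(i) we may subtract a negligible map from $f$ and assume that $f'=\hat u$. Since this map extends, $Fi\circ\bar u=c(\hat u)=0$. So $f$ represents $\iota(\bar u)$.
\end{proof}

\begin{cor}\label{detect}
The kernel of $\sigma$ is an ideal of square zero. The functors $\sigma$ and $H$ detect isomorphisms.
\end{cor}

\begin{proof}
Since $H\iota=0$, the formula in \ref{kernel} gives $\iota(\beta)\iota(\alpha)=0$. Suppose that $\sigma f$ has an inverse $g$. Then $0=\ob(g\circ\sigma f)=f^*\ob(g)$, and $Hf$ is invertible, so $g$ has a lift $\tilde g$. Both $\tilde gf$ and $f\tilde g$ differ from the identity by a map of square zero, so $f$ is invertible. For $H$, combine this with \ref{bottom}.
\end{proof}

A {\bf lift} of an $(n-1)$-stage $W$ is an $n$-stage $X$ together with an isomorphism $\phi\colon\sigma X\to W$. Isomorphisms of lifts have to respect $\phi$.

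\begin{cor}\label{torsor}
Let $W$ be an $(n-1)$-stage for $A$ with $b(W)=0$. Then $\Ext^{n+1,n}(A,A)$ acts freely and transitively on the isomorphism classes of lifts of $W$.
\end{cor}

\begin{proof}
Define the difference of two lifts $(X,\phi)$ and $(Y,\psi)$ to be $\ob(\psi^{-1}\phi)$, where $HX$ and $HY$ are identified with $A$ by $\phi$ and $\psi$. By \ref{morphisms}(ii), differences add along a chain of three lifts. By \ref{morphisms}(i) and \ref{detect}, the difference is zero exactly for isomorphic lifts. By \ref{morphisms}(iii), it takes every value when the first lift is fixed.
\end{proof}

\subsection{The tower of interpolation categories}\label{sub:theta}

\begin{Def}
An {\bf Adams tower} of an object $U$ of $\T$ is an infinite tower $X$ with $F$-injective layers, together with maps $w\colon U\to X_s$ in $\T$ such that $pw=w$ and each $Fw$ is a monomorphism with image $h^sX$.
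\end{Def}

Adams towers exist. Start with a map $w$ to an $F$-injective $X_0$ for which $Fw$ is monic. Given $w\colon U\to X_s$, choose a map $k$ from $X_s$ to an $F$-injective with $\ker Fk=\im Fw$. Then $kw=0$, so $w$ lifts to the fibre $X_{s+1}$ of $k$.

\begin{lemma}\label{adams}
Let $X$ be an Adams tower of $U$, truncated at height $m$. Let $Y$ be a tower of height $m$ with $F$-injective layers.
\begin{enumerate}
\item Every map $U\to Y_m$ has the form $f_mw$ with $f\in\D_m(X,Y)$.
\item A map $f\in\D_m(X,Y)$ is negligible if and only if $pf_mw=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $m=0$, and we use induction.

(i) Given $a\colon U\to Y_m$, choose $g\colon X'\to Y'$ with $g_{m-1}w=pa$. By \ref{extend} it extends to some $f$. Now $a-f_mw$ is killed by $p$, so it lifts to $L_mY$. It therefore equals $iuw$ for some $u\colon X_m\to L_mY$. Replace $f$ by $f+\hat u$.

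(ii) Negligible maps satisfy $pf_m=0$. Conversely, suppose that $f_{m-1}w=pf_mw=0$. By induction $f'$ is negligible, so by \ref{negligible}(i) we may assume that $f'=\hat u$ with $iuw=0$. We can also arrange that $uw=0$. For $m=1$ this holds because $i$ is invertible. For $m\ge2$ the map $uw$ factors through $k\colon\Sigma^{-1}Y_{m-2}\to L_{m-1}Y$. By (i) it equals $kg_{m-2}w=(\partial g)w$ for some $g\colon X''\to\Sigma^{-1}Y''$, and we replace $u$ by $u-\partial g$, which does not change $\hat u$. Since $Fw$ and $Fp$ have the same image in $FX_{m-1}$, we get $up=0$. Now \ref{negligible}(ii) applies.
\end{proof}

Choose an Adams tower for each $U$, and let $\theta_nU$ be its truncation at height $n+1$. This is an $n$-stage for $FU$. By \ref{adams}, the assignment $f\mapsto f_nw$ is an isomorphism
\begin{equation}\label{hom}
P_n(\theta_nU,Y)\cong\im\bigl([U,Y_{n+1}]\to[U,Y_n]\bigr)
\end{equation}
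for every $n$-stage $Y$. For $\varphi\colon U\to V$ let $\theta_n\varphi\colon\theta_nU\to\theta_nV$ be the unique class $f$ with $f_nw=w\varphi$. Uniqueness gives the following.

\begin{theorem}\label{theta}
The $\theta_n\colon\T\to P_n$ are additive functors with $\sigma\theta_n=\theta_{n-1}$ and $H\theta_n\cong F$.\qed
\end{theorem}

\subsection{Comparison with cosimplicial objects}\label{sub:comparison}

In this subsection $\M$ is simplicial and left proper, and $G$ ranges over its fibrant $F$-injective objects. Let $c\M$ be the category of cosimplicial objects, and let $r^0G$ be the constant one on $G$. A map in $c\M$ is an {\bf $F$-equivalence} if it induces isomorphisms on the cohomology objects $\pi^sFX^\bullet$. Equivalently, it induces isomorphisms on all groups $\pi_s[X^\bullet,G]=\Hom(\pi^sFX^\bullet,FG)$. Let $\D_\infty$ be the homotopy category of infinite towers. We quote two general results.

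\smallskip
(A) \emph{The resolution model structure} \cite[3.2, 3.3, 3.7]{Bo}. The $F$-equivalences are the weak equivalences of a model structure $c\M^F$, which is simplicial for the external simplicial structure. Its cofibrant objects are the Reedy cofibrant ones. The objects $r^0G$ are fibrant. Every fibrant object is Reedy fibrant and has $F$-injective normalized terms $N^sX^\bullet$. (Bousfield's injectives are $F$-injective, since for them an $F$-monic map to an $F$-injective splits.)

\smallskip
(B) \emph{The stable Dold--Kan correspondence.} The derived partial totalizations $X_s=\Tot_sX^\bullet$ define an equivalence from the Reedy homotopy category of $c\M$ to $\D_\infty$. The layers of $X$ are $\Sigma^{-s}N^sX^\bullet$, and up to sign the maps $ki$ are the differentials of the normalized complex. This is the dual of \cite[Theorem 1.2.4.1]{Lu} and the remarks after it. It applies to $\M$ because localization commutes with passage to diagram categories \cite[Theorem 7.9.8]{Ci}.

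\begin{Def}[{\cite[4.1, 4.3, 4.36, 4.38]{Bi}}]\label{IP}
For Reedy cofibrant $X^\bullet$, the {\bf natural homotopy groups} $\pi^\natural_s(X^\bullet,G)$ are the homotopy groups of the Kan complex $\operatorname{map}(X^\bullet,r^0G)=\Hom_\M(X^\bullet,G)$. Such an $X^\bullet$ is a {\bf potential $n$-stage} for $A$ if
\begin{enumerate}
\item $\pi^\natural_s(X^\bullet,G)$ is naturally isomorphic to $\Hom(A,F\Sigma^{-s}G)$ for $s\le n$, and is zero for $s>n$;
\item $\pi^sFX^\bullet$ is $A$ for $s=0$, is $A[n+1]$ for $s=n+2$, and is zero otherwise.
\end{enumerate}
The {\bf interpolation category} $IP_n(F)$ is the full subcategory of $\Ho(c\M^F)$ on the objects isomorphic to potential $n$-stages. The functors $IP_n(F)\to IP_{n-1}(F)$, $\T\to IP_n(F)$ and $IP_n(F)\to\A$ are $\sk_n$, $\sk_{n+1}r^0$ and $\pi^0F$. Skeleta are taken after Reedy cofibrant replacement.
\end{Def}

In \cite{Bi}, (ii) is recorded as a consequence of (i). This presupposes that the isomorphisms in (i) are compatible with the spiral exact sequence, so we list both conditions.

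We use (B) to identify cosimplicial objects with infinite towers. A tower is called fibrant if it comes from a fibrant object of $c\M^F$. For fibrant $Y$ the map
\begin{equation}\label{onto}
\D_\infty(X,Y)\to\Ho(c\M^F)(X,Y)
\end{equation}
is onto, because both sides are quotients of the set of maps from a Reedy cofibrant model of $X$ to $Y^\bullet$. The next lemma is a form of the known fact that the spiral exact sequence is a derived couple; compare \cite{GH}.

\begin{lemma}\label{dictionary}
Let $X$ and $Y$ be infinite towers.
\begin{enumerate}
\item A map $X\to Y$ is an $F$-equivalence if and only if it induces isomorphisms on all $h^s$.
\item Two maps $X\to Y$ agree in $\Ho(c\M^F)$ if their difference factors through a tower $N$ with $h^*N=0$.
\item There is a natural isomorphism $\pi^\natural_s(X^\bullet,G)\cong\Hom(h^sX,F\Sigma^{-s}G)$.
\item $X$ lies in $IP_n(F)$ if and only if $h^sX\to h^{s-1}X$ is an isomorphism for $1\le s\le n$, and $h^sX=0$ for $s>n$.
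\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $E^s=(\pi^sFX^\bullet)[-s]$. By (B), the derived couple of the exact couple $(Fp,Fk,Fi)$ consists of exact sequences
\begin{equation}\label{couple}
\cdots\to h^{s-1}[-1]\to h^{s-2}[-1]\to E^s\to h^s\to h^{s-1}\to E^{s+1}[1]\to\cdots,
\end{equation}
with $h^s=0$ for $s<0$. Use the five lemma and induction on $s$.

(ii) Let $f-g=ba$ be the factorization. Then $f$ and $g$ are the composites of $(g,a)\colon X\to Y\oplus N$ with $(1,b)$ and $(1,0)$. These two maps are left inverse to the same $F$-equivalence $Y\to Y\oplus N$.

(iii) Put $U=\Sigma^{-s}G$. Let $K_t$ be the tower that is constant with value $U$ in levels $\ge t$ and zero below, so that $\D_\infty(X,K_t)=[X_t,U]$. The $s$-fold external loop object of $r^0G$ is fibrant, and its normalization is $G$ in degree $s$. Its tower is therefore $K_s$, and $\pi_s^\natural(X^\bullet,G)=\Ho(c\M^F)(X,K_s)$. By \eqref{onto} and (i) we have maps
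$$[X_s,U]\twoheadrightarrow\pi_s^\natural(X^\bullet,G)\xrightarrow{h^s}\Hom(h^sX,FU).$$
The composite is restriction to $h^sX$, so it is onto. If $u$ lies in its kernel, then $up=0$. The corresponding map $X\to K_s$ then factors through the fibre $U\lev s$ of $K_s\to K_{s+1}$. So the second arrow is injective by (ii).

(iv) For a potential $n$-stage, (iii) gives $h^s=0$ for $s>n$. Since $E^1,\dots,E^{n+1}$ vanish, \eqref{couple} gives the isomorphisms. Conversely, the conditions on $h^*$ imply \ref{IP}(i) by (iii), and \ref{IP}(ii) by \eqref{couple}.
\end{proof}

Let $R\colon\D_\infty\to\D_{n+1}$ be truncation. Its left adjoint $j$ extends a tower by zero objects, and $Rj=\id$. The counit $jRY\to Y$ is an isomorphism on $h^s$ for $s\le n$, and $h^s(jRY)=0$ for $s>n$.

\begin{theorem}\label{comparison}
Extension by zero induces equivalences $j\colon P_n\to IP_n(F)$. Up to natural isomorphism they carry $\sigma$, $\theta_n$ and $H$ to the three functors in \ref{IP}.
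\end{theorem}

\begin{proof}
The functor is well defined by \ref{dictionary}(ii) and (iv). If $Y$ is a fibrant object of $IP_n(F)$, then $RY$ is an $n$-stage and $jRY\to Y$ is an $F$-equivalence. So $j$ is essentially surjective.

Every $n$-stage $W$ is isomorphic in $P_n$ to such an $RY$: take a fibrant replacement $jW\to Y$ and apply \ref{detect} to $W\to RY$. To see that $j$ is fully faithful, it therefore suffices to show that the surjection
$$\D_{n+1}(X,RY)=\D_\infty(jX,Y)\to\Ho(c\M^F)(jX,Y)$$
identifies only maps that agree in $P_n$. Two maps with the same image are homotopic through a fibrant path object $Y\to\widetilde Y\rightrightarrows Y$ in $c\M^F$. By \ref{detect}, $RY\to R\widetilde Y$ is an isomorphism in $P_n$. Hence its two retractions agree in $P_n$, and so do the two maps.

It remains to compare the functors. By \eqref{couple} we have $\pi^0F=h^0$. The complex $\Hom_\M(\sk_{n+1}X^\bullet,G)$ is the $(n+1)$-coskeleton of $\Hom_\M(X^\bullet,G)$, which is its $n$-th Postnikov section. By \ref{dictionary}(iii), the map $\sk_{n+1}X\to X$ is thus an isomorphism on $h^s$ for $s\le n$, and its source has $h^s=0$ for $s>n$. We obtain natural $F$-equivalences
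$$\sk_{n+1}X\leftarrow jR\sk_{n+1}X\to jRX.$$
With $n-1$ in place of $n$, this identifies $\sk_n$ with $\sigma$. Finally, the tower of $r^0U$ is constant, so $w\colon U\to(\theta_nU)_{n+1}$ defines an $F$-equivalence $jRr^0U\to j\theta_nU$. It is natural in $U$, since by \ref{adams}(i) the class $\theta_n\varphi$ has a representative $f$ with $f_{n+1}w=w\varphi$.
\end{proof}

\section{Properties of interpolation categories}

We first assemble the main theorem; Baues's axioms are recalled in appendix \ref{appendix}. Then we determine how much of $\T$ is seen by $P_n$.

\begin{theorem}\label{main}
Let $F$ be a homological functor as in \ref{assumptions}.
\begin{enumerate}
\item $F$ factors through the tower $\cdots\to P_1\to P_0$ by the functors $\theta_n$, and $H\colon P_0\to\A$ is an equivalence.
\item For every $n\ge1$,
$$\Ext^{n,n}(H-,H-)\to P_n\xrightarrow{\sigma}P_{n-1}\xrightarrow{\ob}\Ext^{n+1,n}(H-,H-)$$
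is an exact sequence of categories, and $\sigma$ detects isomorphisms.
\item An object $W$ of $P_{n-1}$ lifts to $P_n$ if and only if $b(W)\in\Ext^{n+2,n}(HW,HW)$ vanishes. Its lifts up to isomorphism then form a torsor under $\Ext^{n+1,n}(HW,HW)$.
\end{enumerate}
If $\M$ is simplicial and left proper, the same holds for Biedermann's categories $IP_n(F)$, with $\pi^0F$ in place of $H$.
\end{theorem}

\begin{proof}
Part (i) is \ref{theta} and \ref{bottom}, and part (iii) is \ref{objects} and \ref{torsor}. For (ii), let $\alpha\in\Ext^{n,n}$ act by $f\mapsto\iota(\alpha)+f$. By \ref{kernel} the orbits are the non-empty fibres of $\sigma$, and by \ref{kernel} and \ref{detect}
$$(\iota(\beta)+g)(\iota(\alpha)+f)=\iota(g_*\alpha+f^*\beta)+gf.$$
This is the first axiom of \ref{baues}. The other three are \ref{morphisms}, and $\sigma$ detects isomorphisms by \ref{detect}. The last claim follows from \ref{comparison}.
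\end{proof}

A map in $\T$ is a {\bf ghost} if $F$ sends it to zero. Let $Y$ be the chosen Adams tower of $V$. Let $V_s$ be the fibre of $w\colon V\to Y_s$, with $V_{-1}=V$. Completing $\id_V$ and $p$ to a map of triangles gives maps $V_{s+1}\to V_s$ over $V$. These are ghosts: $F\Sigma V_s=FY_s/h^sY$ for $s\ge0$, and $Fp$ induces zero on these quotients; for $V_0\to V$ use that $Fw$ is monic. The next proof is the usual ghost argument, as in \cite{Ch}.

\begin{theorem}\label{filtration}
A map $\varphi\colon U\to V$ satisfies $\theta_n\varphi=0$ if and only if it is a composite of $n+1$ ghosts.
\end{theorem}

\begin{proof}
By \eqref{hom}, $\theta_n\varphi=0$ means that $w\varphi\colon U\to Y_n$ is zero. In that case $\varphi$ factors through $V_n\to\cdots\to V_{-1}$. Conversely, any map to $Y_n$ vanishes after precomposition with $n+1$ ghosts. By induction it lifts to the $F$-injective $L_nY$ after $n$ of them, and one more kills the lift.
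\end{proof}

\begin{theorem}\label{dimension}
Suppose that $F$ detects isomorphisms, and write $\dim$ for injective dimension.
\begin{enumerate}
\item The map $\theta_n\colon[U,V]\to P_n(\theta_nU,\theta_nV)$ is surjective if $\dim FV\le n+1$, and bijective if $\dim FV\le n$.
\item An $n$-stage $X$ with $\dim HX\le n+2$ is isomorphic to some $\theta_nU$. If $\dim HX\le n+1$, then $U$ is unique up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the proof of \ref{resolution}, $FV_s$ is a shift of an $(s+1)$-st cosyzygy of $FV$. If $\dim FV\le s+1$, it is thus isomorphic to $FI$ for an $F$-injective $I$. This isomorphism is induced by a map $V_s\to I$, which must be invertible. Hence the ghost $V_{s+1}\to V_s$ is zero. For $s=n$ it follows that $Y_{n+1}\to Y_n\to\Sigma V_n$ is zero, so $p$ factors through $w$, and \eqref{hom} gives surjectivity. For $s=n-1$ it follows that $V_n\to V$ is zero, which gives injectivity.

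(ii) By \ref{resolution} the object $Z_{n+1}X$ is injective. Realize a retraction $FX_{n+1}\to Z_{n+1}X$ by a map from $X_{n+1}$ to an $F$-injective, and let $U\to X_{n+1}$ be its fibre. Then $FU\to HX$ is an isomorphism. So the map $\theta_nU\to X$ provided by \eqref{hom} is invertible by \ref{detect}. If $\dim HX\le n+1$, then by (i) any isomorphism $\theta_nU\to\theta_nV$ comes from a map $U\to V$. That map is invertible because $F$ inverts it.
\end{proof}

\section{An example}

The axioms ask only that $\Ext^{n,n}$ act transitively on the lifts of a morphism. In \cite[4.35]{Bi} this action is also said to be free. Adams differentials prevent this.

\begin{example}\label{notfree}
Let $Y$ be the Adams tower of $V$. A class $\alpha\in\Ext^{n,n}(FU,FV)$ is represented by a map $x\colon U\to L_nY$, and \eqref{hom} sends $\iota(\alpha)$ to $ix\in[U,Y_n]$. This is zero exactly when $x$ comes from $[U,\Sigma^{-1}Y_{n-1}]$, that is, when $\alpha$ is eventually a boundary in the Adams spectral sequence.

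Let $F$ be mod $2$ homology on $H\mathbb F_2$-local spectra, with values in comodules over the dual Steenrod algebra. Take $U=S^{14}$, $V=S^0$ and $n=3$. The finite group $\Ext^{3,3}(FU,FV)$ contains the non-zero class $h_0h_3^2=d_2(h_4)$, see \cite[3.4]{Ra}. Hence the zero map in $P_2$ has fewer lifts to $P_3(\theta_3U,\theta_3V)$ than this group has elements, and no action on them can be free.
\end{example}

\appendix
\section{Exact sequences of categories}\label{appendix}

We recall the notion from \cite[VI.5]{Ba2} that is used in \cite{Bi}, for coefficients given by bifunctors.

\begin{Def}\label{baues}
Let $\sigma\colon\mathcal C\to\mathcal B$ be a functor, and let $\Gamma$ and $\Xi$ be functors from $\mathcal B^{\rm op}\times\mathcal B$ to abelian groups. An {\bf exact sequence of categories} $\Gamma\to\mathcal C\to\mathcal B\to\Xi$ consists of the following data and conditions, for all objects $X,Y,Z$ of $\mathcal C$ and all maps $f\colon\sigma X\to\sigma Y$ and $g\colon\sigma Y\to\sigma Z$.
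\begin{enumerate}
\item The group $\Gamma(\sigma X,\sigma Y)$ acts transitively on the lifts $\tilde f\colon X\to Y$ of $f$, if there are any, and
$$(\beta+\tilde g)(\alpha+\tilde f)=(g_*\alpha+f^*\beta)+\tilde g\tilde f.$$
\item An element $\ob(f)\in\Xi(\sigma X,\sigma Y)$ is given, and it is zero exactly when $f$ has a lift.
\item We have $\ob(gf)=g_*\ob(f)+f^*\ob(g)$.
\item Each element of $\Xi(\sigma X,\sigma X)$ is the obstruction of the identity $\sigma X\to\sigma Y$, for some $Y$ with $\sigma Y=\sigma X$.
\end{enumerate}
When one passes to equivalent categories, as in \ref{main}, the equality of objects in (iv) is read as a specified isomorphism.
\end{Def}

\begin{thebibliography}{BDG}

\bibitem[Ba1]{Ba1} H.-J. Baues, \emph{Algebraic homotopy}, Cambridge University Press, 1989.

\bibitem[Ba2]{Ba2} H.-J. Baues, \emph{Combinatorial foundation of homology and homotopy}, Springer, 1999.

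\bibitem[BKS]{BKS} D. Benson, H. Krause and S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004), 3621--3668.

\bibitem[Bi1]{Bi} G. Biedermann, \emph{Interpolation categories for homology theories}, arXiv:math/0412388.

\bibitem[Bi2]{Bi2} G. Biedermann, \emph{Truncated resolution model structures}, arXiv:math/0602564.

\bibitem[BDG]{BDG} D. Blanc, W. G. Dwyer and P. G. Goerss, \emph{The realization space of a $\Pi$-algebra: a moduli problem in algebraic topology}, Topology 43 (2004), 857--892.

\bibitem[Bo]{Bo} A. K. Bousfield, \emph{Cosimplicial resolutions and homotopy spectral sequences in model categories}, Geom. Topol. 7 (2003), 1001--1053.

\bibitem[Ch]{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

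\bibitem[GH]{GH} P. G. Goerss and M. J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004, 151--200.

\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem[La]{La} T. Lawson, \emph{Filtered spaces, filtered objects}, arXiv:2410.08348.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MR]{MR} F. Muro and O. Ravent\'os, \emph{Transfinite Adams representability}, arXiv:1304.3599.

\bibitem[PP]{PP} I. Patchkoria and P. Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.

\bibitem[PV]{PV} P. Pstr\k{a}gowski and P. VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, arXiv:1904.08881.

\bibitem[Ra]{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\end{thebibliography}

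\end{document}
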